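\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newenvironment{pf}{\medskip\noindent{\it Proof --- \ }}{\hfill\nobreak$\Box$\par\bigbreak}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\Qnr}{\breve{\mathbb{Q}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rhob}{\bar\rho}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
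\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ps}{\par\smallskip}

\title[Density of crystalline representations]{A short proof of the density of
crystalline representations of $\Gal(\Qpb/\Qp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the $p$-adic analytic deformation space of an absolutely irreducible
and unobstructed mod $p$ representation of $\Gal(\Qpb/\Qp)$, of any dimension.
We give a short proof of Chenevier's theorem on the Zariski density and the
accumulation of crystalline points in $X$.

The proof uses no $(\varphi,\Gamma)$-modules, no space of trianguline
representations and no crystalline deformation rings. Through a general
crystalline point we construct analytic arcs which carry infinitely many
crystalline points and whose tangent vectors span the tangent space. The input
from $p$-adic Hodge theory is the fundamental exact sequence and the formulas
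of Bloch and Kato.
\end{abstract}

\maketitle

\section*{Introduction}

Write $G=\Gal(\Qpb/\Qp)$, let $q$ be a power of $p$, and put $W=W(\F_q)$ and
$F=W[1/p]$. Consider a continuous, absolutely irreducible representation
$$\rhob:G\longrightarrow\GL_d(\F_q)$$
with $\rhob\not\simeq\rhob(1)$. Its deformation problem is unobstructed, so its
universal deformation ring \cite{Ma} is $R\simeq W[[T_0,\dots,T_{d^2}]]$, and
the generic fibre $X$ of $R$ is an open unit ball over $F$.

For $L/F$ finite, a point $x\in X(L)$ gives a representation
$\rho_x:G\to\GL_d(L)$. We call a crystalline $L$-representation, or the
corresponding point, {\it split} if the eigenvalues $\alpha_1,\dots,\alpha_d$
of its crystalline Frobenius lie in $L$. We call it {\it $\varphi$-generic} if
it is split and $\alpha_i/\alpha_j\notin\{1,p\}$ for $i\neq j$. Our purpose is
to prove the main theorem of Chenevier's paper \cite{Ch13}.\ps\ps

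{\bf Theorem A:} {\it There is an extension $L_0/F$ of degree $\leq d^2$ such
that, for every finite extension $L/L_0$, the split crystalline points of
$X(L)$ form a Zariski-dense accumulation subset of $X$.}\ps\ps

This means that such points exist, and that if a connected affinoid open
$U\subset X$ contains one of them, then the split crystalline points of $U(L)$
are Zariski-dense in $U$. Every crystalline point of $X(L)$ is split over the
finite extension $L'$ generated by the extensions of $L$ of degree $\leq d$.
Hence the crystalline points of $X(L')$ accumulate at {\it every} crystalline
point of $X(L)$.

The word ``split'' is missing from the statement of Theorem A in \cite{Ch13}.
However, the proof in \S 4.1 there starts from a split point with distinct
Hodge--Tate weights, and the generalization which ends that paper is stated for
split points. So the theorem above contains the one proved there, with no
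condition on the weights. Whether one may keep $L$ in place of $L'$ at a
non-split point, as a literal reading of \cite{Ch13} would require, is decided
neither by that proof nor by ours.\ps

For $d=2$ the density is due to Colmez \cite{Co} and Kisin \cite{Ki10}, who
carried the infinite fern of Gouv\^ea and Mazur \cite{GM} over to the local
setting. Chenevier's proof for general $d$ has four ingredients:
\begin{itemize}
\item[(a)] a moduli space of trianguline $(\varphi,\Gamma)$-modules, built by
computing cohomology over the Robba ring in families;\ps
\item[(b)] the density of crystalline points in that space, obtained from the
$p$-adic monodromy theorem;\ps
\item[(c)] the theorem of Kedlaya and Liu \cite{KL}, to return to families of
Galois representations;\ps
\item[(d)] the theorem of \cite{Ch11} that trianguline deformations span the
tangent space at a crystalline point in general position, together with Kisin's
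crystalline deformation rings \cite{Ki08}, which provide such points.
\end{itemize}
Nakamura \cite{Na} treats any $p$-adic base field by means of finite slope
subspaces. Iyengar \cite{Iy} and B\"ockle, Iyengar and Pa\v{s}k\=unas
\cite{BIP} reach all $\rhob$ using the trianguline variety of Breuil, Hellmann
and Schraen \cite{BHS}. The recent work \cite{CMQ} on reductive groups follows
the same plan. All these arguments rest on a space of trianguline
representations.\ps

We keep the idea, due to Chenevier in this generality, of showing that
crystalline points fill out a tangent space. But we need only germs of curves,
and these can be written down directly. An {\it arc} through an
$L$-representation $V$ is a deformation of $V$ over the ring of convergent
power series in one variable $s$ (see \S\ref{gluesec}). It has a tangent vector
in $H^1(G,\End(V))$ and a fibre $V_k$ at each small $k\in\Qp$. We call it
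{\it good} if $V_k$ is crystalline and $\varphi$-generic for a sequence of
nonzero $k$ tending to $0$.\ps\ps

{\bf Theorem B:} {\it Every split crystalline $L$-representation $V$ of $G$
lies on a good arc. If $V$ is $\varphi$-generic, the tangent vectors of the
good arcs through $V$ span $H^1(G,\End(V))$ over $L$.}\ps\ps

It follows that the ideal of functions vanishing at the $\varphi$-generic
points is stable under differentiation, and this gives Theorem A.

The main construction is the following. A Frobenius-stable subspace of
$D_\cris(V)$ determines a direct summand of $V\otimes B_e$, which we twist by
the power $\chi^s$ of the cyclotomic character. The lattice $V\otimes B_\dR^+$
is then no longer Galois stable. We repair this with a cocycle of the
{\it ordinary Galois representation} $\End(V)\otimes\chi^s$, and we recover a
representation from the two pieces by summing a geometric series. When $s$ is a
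large integer the cocycle is a coboundary over $B_e$, by Bloch and Kato, and so
the fibre is crystalline.\ps

Several ideas are borrowed. The description of a representation by a
$B_e$-module and a $B_\dR^+$-lattice is Berger's \cite{Be}, and
Proposition~\ref{glue} is an elementary substitute for (c) in that language.
The interpolation of cohomology classes along cyclotomic twists comes from
Iwasawa theory, as in \cite{PR}. The arcs of Proposition~\ref{weights} are
modelled on the paraboline deformations of \cite{Ch11}. Reading tangent vectors
in the stabilizer of the Hodge filtration comes from \cite{BHS} and \cite{HMS},
and Lemma~\ref{proj} is a variant of the theorem of Hellmann, Margerin and
Schraen on envelopes of Borel subalgebras.

\tableofcontents

\section{Arcs of Galois representations}

\subsection{Period rings and convergent series}
Tensor products and Banach spaces are over $\Qp$. We use Fontaine's rings
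$B_e=B_\cris^{\varphi=1}\subset B_\cris=B_\cris^+[1/t]\subset B_\dR$. Recall
that $B_\cris^+$ and $B_\dR^+/t^n$ are Banach algebras with a continuous action
of $G$, and that $B_\cris^+\to B_\dR^+/t^n$ is continuous and onto. We
transport these Banach structures to $t^{-n}B_\cris^+$ and
$t^{-n}B_\dR^+/B_\dR^+$. The fundamental exact sequence
(\cite[5.3.7]{Fo}, \cite[Thm.~6.4.1]{FF}) reads
\begin{equation}\label{fund}
0\longrightarrow\Qp\longrightarrow(t^{-n}B_\cris^+)^{\varphi=1}
\longrightarrow t^{-n}B_\dR^+/B_\dR^+\longrightarrow0\qquad(n\geq0).
\end{equation}
In particular $B_e\cap B_\dR^+=\Qp$. If $M$ is a finite dimensional
representation of $G$, we write $M_e$, $M_\cris$, $M_\dR$ and $M^+$ for its
tensor products with $B_e$, $B_\cris$, $B_\dR$ and $B_\dR^+$.\ps

For a Banach space $Y$, let $Y\{s\}$ be the space of series
$y=\sum_{j\geq0}y_js^j$ such that $\|y_j\|\leq C^{j+1}$ for some $C$. We put
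$\dot y=y_1$, and write $y(k)$ for the value of $y$ at a small $k\in\Qp$. If
$Y$ is a Banach algebra, the elements of $1+sY\{s\}$ are invertible. We also
put $B_\cris\{s\}=\bigcup_nt^{-n}B_\cris^+\{s\}$. This is a ring on which $G$
and $\varphi$ act coefficientwise, and $B_e\{s\}$ denotes its
$\varphi$-invariants. The same notation applies after tensoring with $M$.

A map from $G$ to one of these spaces is called {\it continuous} if each
coefficient is continuous and $C$ and $n$ can be chosen independently of
$g\in G$. The maps $g\mapsto g(y)$ are continuous, and so are products of
continuous maps. Another example is $\chi^s=\exp(s\log\chi)$, whose value at an
integer $k$ divisible by $2(p-1)$ is $\chi^k$. When all coefficients lie in a
fixed finite dimensional subspace, convergence and continuity may be read in
that subspace, because all norms on it are equivalent.\ps

All our families will come from the following lemma.

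\begin{lemma}\label{kernel}
Let $Y,Z$ be Banach spaces and let $A\in\Hom(Y,Z)\{s\}$ be a series of bounded
operators with $A(0)$ onto. Each $y_0\in\ker A(0)$ is the constant term of some
$y\in Y\{s\}$ with $Ay=0$.
\end{lemma}

\begin{pf}
A surjection of Banach spaces over $\Qp$ has a bounded linear section. Let
$\sigma$ be one for $A(0)$, and put $y=(1+\sigma(A-A(0)))^{-1}y_0$. Applying
$A(0)$ to $y+\sigma(A-A(0))y=y_0$ gives $Ay=0$.
\end{pf}

\subsection{A gluing construction}\label{gluesec}
Let $L/\Qp$ be finite, let $(V,\rho)$ be a continuous $L$-representation of $G$
of dimension $d$, and put $E=\End_L(V)$. A {\it cocycle} with values in a ring
with $G$-action means a map satisfying $c_{gg'}=c_g\,g(c_{g'})$. An {\it arc}
through $V$ is a continuous cocycle $c:G\to1+sE\{s\}$. Then
$g\mapsto c_g\rho(g)$ is a representation over $L\{s\}$, and we write $V_k$ for
its value at a small $k\in\Qp$. The {\it tangent vector} of the arc is the
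class of $\dot c$ in $H^1(G,E)$.

\begin{prop}\label{glue}
Let $h\in1+sE_\cris\{s\}$ and let $w:G\to1+sE_e\{s\}$ be a continuous cocycle.
Assume that:
\begin{itemize}
\item[(i)] the coefficients of $h$ preserve an $L\otimes B_\dR^+$-lattice
$\Lambda\subset V_\dR$ containing $V^+$;\ps
\item[(ii)] $w_g^+:=h\,w_g\,g(h)^{-1}$ lies in $E^+[[s]]$ for all $g\in G$.
\end{itemize}
Then $E_e\{s\}$ has a unit $u$, with $u(0)=1$, such that $b:=hu$ lies in
$E^+[[s]]$, and
\begin{equation}\label{arc}
c_g:=u^{-1}w_g\,g(u)=b^{-1}w_g^+\,g(b)
\end{equation}
is an arc through $V$.
\end{prop}

\begin{pf}
Choose $n$ with $\Lambda\subset t^{-n}V^+$. The subspace $Z=\Lambda/V^+$ of
$t^{-n}V^+/V^+$ is closed, as one sees in a $B_\dR^+$-basis of $V^+$ adapted to
$\Lambda$, and its topology does not depend on $n$. Let $Y$ be its inverse
image in $V\otimes(t^{-n}B_\cris^+)^{\varphi=1}$. By (i), multiplication by $h$
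followed by reduction modulo $V^+$ is an element $A$ of $\Hom(Y,Z)\{s\}$. By
\eqref{fund}, $A(0)$ is onto with kernel $V$. Apply Lemma~\ref{kernel} to the
vectors of an $L$-basis of $V$. The resulting $d$ series are the columns of an
element $u\in1+sE_e\{s\}$ such that $b=hu\in1+sE^+[[s]]$.

By (i) again, $\det h$ is a unit of $(L\otimes B_\dR^+)[[s]]$. Hence the
coefficients of $\det u=\det b/\det h$ lie in
$L\otimes(B_e\cap B_\dR^+)=L$. So $\det u\in1+sL\{s\}$, and $u$ is a unit of
$E_e\{s\}$. The first expression in \eqref{arc} now shows that $c$ is a
continuous cocycle in $1+sE_e\{s\}$. The second shows that its coefficients lie
in $E^+$, hence in $E_e\cap E^+=E$.
\end{pf}

\begin{remark}\label{crys}
Suppose that $V$ is crystalline, with $D=V_\cris^G$, and that
$c_g(k)=m^{-1}g(m)$ for some $m\in E_\cris^\times$ and all $g$. Then $g$ acts
on $(V_k)_\cris$ by $v\mapsto m^{-1}g(mv)$, with invariants $m^{-1}D$. Thus
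$V_k$ is crystalline, and $m$ carries its Frobenius to the endomorphism
$m\varphi(m)^{-1}\circ\varphi$ of $D$.
\end{remark}

\section{Cohomology of $\End(V)$}

\subsection{The formulas of Tate, Bloch and Kato}
Let $M$ be a crystalline $L$-representation, with $D(M)=M_\cris^G$ and
$h^i=\dim_LH^i(G,M)$. The subspaces $H^1_{\rm e}$, $H^1_{\rm f}$,
$H^1_{\rm g}$ of $H^1(G,M)$ consist of the classes of the form
$g\mapsto g(\beta)-\beta$ with $\beta$ in $M_e$, $M_\cris$, $M_\dR$
respectively. We use three classical facts.\ps
\begin{itemize}
\item[(C1)] (Tate) $H^2(G,M)$ is dual to $M^*(1)^G$, and
$h^1=\dim M+h^0+h^2$.\ps
\item[(C2)] (\cite[Lemma 3.8.1]{BK}, \cite[Ch.~II, 1.2.3]{Ka}) The map
$D(M)\to(M_\dR/M^+)^G$ is onto. If $n\geq1$ and $\Fil^nD(M)=0$, then
$a\mapsto a\log\chi$ identifies $\Fil^0D(M)$ with
$H^1(G,M^+)=H^1(G,M^+/t^nM^+)$. The resulting map
$\exp^*:H^1(G,M)\to\Fil^0D(M)$ has kernel $H^1_{\rm g}$.\ps
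\item[(C3)] (\cite[Prop.~3.8, Cor.~3.8.4]{BK}) One has
$\dim H^1_{\rm f}=h^0+\dim D(M)/\Fil^0$, as well as
$\dim H^1_{\rm f}/H^1_{\rm e}=\dim D(M)^{\varphi=1}$ and
$\dim H^1_{\rm g}/H^1_{\rm f}=\dim D(M)^{\varphi=1/p}$.
\end{itemize}\ps

From now on $V$ is crystalline, and we put
$$D=D(V),\qquad\fg=D(E)=\End_L(D),\qquad\fp=\Fil^0\fg=\fg\cap E^+.$$
So $\fp$ is the algebra of endomorphisms of $D$ which preserve the Hodge
filtration.

\begin{cor}\label{coh}
\begin{itemize}
\item[(i)] If $V$ is $\varphi$-generic, then $H^2(G,E)=0$ and the sequence
$$0\longrightarrow H^1_{\rm f}(G,E)\longrightarrow H^1(G,E)
\xrightarrow{\ \exp^*\ }\fp\longrightarrow0$$
is exact.\ps
\item[(ii)] For all large integers $k$ we have
$H^1(G,E\otimes\chi^k)=H^1_{\rm e}(G,E\otimes\chi^k)$.
\end{itemize}
\end{cor}

\begin{pf}
If $D(M)^{\varphi=1/p}=0$ then $M^*(1)^G=0$. By (C1) and (C3) we then have
$h^2=0$, and $H^1_{\rm f}=H^1_{\rm g}$ has codimension $\dim\Fil^0D(M)$. For
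$M=E$ this gives (i). It also applies to $M=E\otimes\chi^k$ for large $k$,
where in addition $\Fil^0D(M)=0$ and $D(M)^{\varphi=1}=0$. This gives (ii).
\end{pf}

\subsection{Cyclotomic families of cocycles}
Modulo $E$, a Galois invariant of $E^+$ can be deformed into an eigenvector.

\begin{lemma}\label{family}
Let $V$ be $\varphi$-generic, let $\pi\in\fp$, and let $N\geq1$ satisfy
$\Fil^N\fg=0$. There are $y\in E_\cris\{s\}\cap E^+[[s]]$ with $y(0)=\pi$ and a
continuous map $z:G\to sE\{s\}$ such that
\begin{equation}\label{yz}
z_g\equiv\chi^s(g)\,g(y)-y\pmod{t^NE^+[[s]]}.
\end{equation}
Moreover $z_{gg'}=z_g+\chi^s(g)\,g(z_{g'})$.
\end{lemma}

\begin{pf}
Consider the Banach representation $Y=E^+/(t^NE^++E)$ and the exact sequence
$$H^1(G,E)\longrightarrow H^1(G,E^+/t^NE^+)\longrightarrow H^1(G,Y)
\longrightarrow H^2(G,E).$$
By (C2) and Corollary~\ref{coh} (i) we get $H^1(G,Y)=0$. Let $G_\infty$ be the
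kernel of $\log\chi$ and let $\gamma$ be a topological generator of
$G/G_\infty\simeq\Z_p$. By inflation,
$$Y^{G_\infty}/(\gamma-1)=H^1(G/G_\infty,Y^{G_\infty})=0.$$
So Lemma~\ref{kernel} applies to the operator $\chi^s(\gamma)\gamma-1$ on
$Y^{G_\infty}$ and to the image of $\pi$. It gives
$\bar y\in Y^{G_\infty}\{s\}$ which is fixed by $\chi^s(\gamma)\gamma$, and
hence by $\chi^s(g)g$ for all $g\in G$.

Lift the constant term of $\bar y$ to $\pi$, and lift the other coefficients by
a bounded section of $E\otimes B_\cris^+\to Y$. This defines $y$. The image of
$\chi^s(g)g(y)-y$ in $(E^+/t^NE^+)\{s\}$ is continuous in $g$, has no constant
term, and has coefficients in $E$. This defines $z_g$. The last identity
follows from \eqref{yz}, because $E\cap t^NE^+=0$.
\end{pf}

\subsection{Filtered projectors}
The next lemma is linear algebra. It holds for any finite filtration of $D$, in
any position with respect to the basis.

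\begin{lemma}\label{proj}
Fix a basis of $D$, and call coordinate subspace the span of a subset of it.
Then $\fp$ is spanned by the projectors $\pi\in\fp$ whose image is a coordinate
subspace.
\end{lemma}

\begin{pf}
Let $\fs$ be their span and let $S$ be a coordinate subspace. Some basis of $D$
is adapted both to $S$ and to the filtration, so $S$ is the image of a
projector $\pi_S\in\fp$. If $f\in\fp$ maps $D$ into $S$ and acts on $S$ by a
scalar $\mu$, then $f+(1-\mu)\pi_S$ is another projector with image $S$.
Therefore every such $f$ lies in $\fs$.

For each $i$ choose a coordinate subspace $Q_i$ complementary to
$\Fil^{i+1}D$. The spaces $Q_i\cap\Fil^iD$ split the filtration. So $\fp$ is
spanned by the maps $\lambda(\cdot)v$, where $v\in Q_i\cap\Fil^iD$ and
$\lambda$ is a coordinate form on $Q_i$, extended by zero on $\Fil^{i+1}D$. The
projector $\pi$ onto $Q_i$ along $\Fil^{i+1}D$ lies in $\fs$. The map
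$f=\lambda(\cdot)v-\lambda(v)\pi$ sends $D$ into the coordinate subspace
$Q_i\cap\ker\lambda$, and acts there by $-\lambda(v)$. Hence $f\in\fs$, and so
$\lambda(\cdot)v\in\fs$.
\end{pf}

\section{Arcs through a crystalline representation}

\subsection{Moving the Frobenius}
Here $V$ is any crystalline $L$-representation.

\begin{prop}\label{frob}
For each $a\in\fg$ there is an arc through $V$ such that, for all small $k$,
the fibre $V_k$ is crystalline with Frobenius conjugate to $(1+ka)\varphi$.
Every class in $H^1_{\rm f}(G,E)$ is the tangent vector of one of these arcs.
\end{prop}

\begin{pf}
Let $\Qnr=W(\overline{\F}_p)[1/p]\subset B_\cris^+$. The Banach algebra
$\fg\otimes\Qnr\subset E_\cris$ is an isocrystal over $\overline{\F}_p$, so
$\varphi-1$ is onto on it, by Dieudonn\'e--Manin. Lemma~\ref{kernel} gives
$h\in1+s(\fg\otimes\Qnr)\{s\}$ with
$$(1+sa)\varphi(h)=h.$$
Each $g(h)$ satisfies the same equation, so the cocycle $w_g=h^{-1}g(h)$ has
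values in $E_e\{s\}$. Proposition~\ref{glue} applies, with $w^+=1$ and
$\Lambda=D\otimes t^{-n}B_\dR^+$ for $n$ large. It gives an arc
$c_g=b^{-1}g(b)$, where $b=hu$ is a unit of $E_\cris\{s\}$ with coefficients in
$E^+$, and $b\varphi(b)^{-1}=1+sa$. Remark~\ref{crys} proves the first
assertion.

Note that $\dot c_g=g(\dot b)-\dot b$ and $(1-\varphi)\dot b=a$. Now represent
a class in $H^1_{\rm f}(G,E)$ by $g\mapsto g(\beta)-\beta$ with
$\beta\in E_\cris$. The image of $\beta$ in $E_\dR/E^+$ is $G$-invariant. By
(C2) we may subtract an element of $\fg$ and assume that $\beta\in E^+$. The
element $a=(1-\varphi)\beta$ is $G$-invariant, so it lies in $\fg$. For this
$a$ we have $\beta-\dot b\in E_e\cap E^+=E$, so $\dot c$ represents the given
class.
\end{pf}

\subsection{Moving the weights}
This is the construction announced in the introduction.

\begin{prop}\label{weights}
Let $V$ be $\varphi$-generic and let $\pi\in\fp$ be a projector whose image $S$
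is $\varphi$-stable. There is a good arc through $V$ whose tangent vector is
sent to $\pi$ by $\exp^*$.
\end{prop}

\begin{pf}
Let $\epsilon\in\fg$ be the projector onto $S$ which commutes with $\varphi$.
It is a $G$-invariant idempotent of $E_e$. We write matrices in blocks with
respect to $\epsilon$ and $1-\epsilon$, and put $f'=\epsilon f(1-\epsilon)$ for
the upper right block of $f$. Since $\pi$ and $\epsilon$ have the same image,
$\pi=\epsilon+\pi'$.

Choose $n\geq1$ with $\epsilon\in t^{-n}E^+$ and $\Fil^n\fg=0$. Take $y$ and
$z$ from Lemma~\ref{family} with $N=3n$, and put
$$h=\begin{pmatrix}1&y'-\pi'\\0&1\end{pmatrix},\qquad
w_g=\begin{pmatrix}\chi^s(g)&z_g'\\0&1\end{pmatrix}.$$
Then $h\in1+sE_\cris\{s\}$, and $w$ is a continuous cocycle in $1+sE_e\{s\}$.
The coefficients of $h-1$ kill the first summand of the lattice
$\Lambda=t^{-n}\epsilon V^+\oplus(1-\epsilon)V^+$ and map the second into the
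first. As $(t^{3n}E^+)'\subset t^nE^+$, the congruence \eqref{yz} gives, modulo
$t^nE^+[[s]]$,
\begin{align*}
h\,w_g\,g(h)^{-1}
&=\begin{pmatrix}\chi^s(g)&z_g'+y'-\chi^s(g)g(y')+(\chi^s(g)-1)\pi'\\
0&1\end{pmatrix}\\
&\equiv1+(\chi^s(g)-1)\pi.
\end{align*}
The last expression lies in $E^+[[s]]$, so Proposition~\ref{glue} provides $u$,
$b$ and an arc $c$. By the second formula in \eqref{arc},
$$\dot c_g\equiv\pi\log\chi(g)+g(\dot b)-\dot b\pmod{t^nE^+},
\qquad\dot b\in E^+.$$
This says that $\exp^*(\dot c)=\pi$.\ps

It remains to see that the arc is good. Let $k=2(p-1)p^r$ with $r$ large, so
that $k$ is large as an integer and small in $\Qp$. Then $g\mapsto z_g(k)$
defines a class in $H^1(G,E\otimes\chi^k)$. By Corollary~\ref{coh} (ii) there
is $\beta\in E_e$ with $z_g(k)=\chi^k(g)g(\beta)-\beta$. Since
$g(t)=\chi(g)t$, the first formula in \eqref{arc} becomes
$$c_g(k)=m^{-1}g(m),\qquad
m=\begin{pmatrix}t^k&0\\0&1\end{pmatrix}
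\begin{pmatrix}1&\beta'\\0&1\end{pmatrix}u(k)\in E_\cris^\times.$$
Here $m\varphi(m)^{-1}=p^{-k}\epsilon+(1-\epsilon)$. By Remark~\ref{crys},
$V_k$ is crystalline, and its Frobenius eigenvalues are obtained from those of
$V$ by multiplying the ones occurring in $S$ by $p^{-k}$. For large $k$ it is
therefore $\varphi$-generic.
\end{pf}

\subsection{Proof of Theorem B}
Let $V$ be split. Choose a basis of $D$ in which $\varphi$ is triangular, and
apply Proposition~\ref{frob} to $a=\mathrm{diag}(1,2,\dots,d)$. The Frobenius
eigenvalues of $V_k$ are the $(1+ik)\alpha_i$. Their ratios are nonconstant
rational functions of $k$, so $V_k$ is $\varphi$-generic for all small
$k\neq0$.

Now let $V$ be $\varphi$-generic. All the arcs of Proposition~\ref{frob} are
good, since simple roots stay simple and in $L$ under a small perturbation.
Their tangent vectors fill $H^1_{\rm f}(G,E)$. By Proposition~\ref{weights} and
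Lemma~\ref{proj}, applied to a basis of eigenvectors of $\varphi$, the images
under $\exp^*$ of the tangent vectors of good arcs span $\fp$. The exact
sequence of Corollary~\ref{coh} (i) concludes the proof.\hfill$\Box$

\section{Proof of Theorem A}

We return to the space $X$ of the introduction.

\subsection{A first crystalline point}
We recall the usual construction (compare \cite[\S 4.1]{Ch13}). Let
$K\subset\Qpb$ be the unramified extension of $\Qp$ of degree $d$. Being
absolutely irreducible, $\rhob$ is induced over $\overline{\F}_p$ from a
character $\bar\eta$ of $\Gal(\Qpb/K)$. Viewed as a character of $K^\times$ by
class field theory, it has the form $p^rv\mapsto\bar\lambda^r\bar v^j$, for
$v\in\OO_K^\times$ and some integer $j$. The scalar $\bar\lambda$ lies in the
image of $\rhob$, because $p$ is fixed by $\Gal(K/\Qp)$. It thus has a lift
$\lambda\in W^\times$.

The character $\eta:p^rv\mapsto\lambda^rv^j$ is an unramified twist of a power
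of a Lubin--Tate character, so it is crystalline. As $K$ is unramified,
$\Ind\,\eta$ is a crystalline lift of $\rhob$. Its traces are $0$ or limits of
numbers $\lambda^r\mathrm{Tr}_{K/\Qp}(v^j)$, so they lie in $W$. Since $R$ is
topologically generated by traces \cite[\S1.8]{Ma}, we obtain a point of
$X(F)$. Finally $\varphi^d$ is a scalar $\alpha\in F$ on
$D(\Ind\,\eta)=D_\cris(\eta)$, because $\eta$ is a character. So this point is
split over $L_0=F(\mu_d,\alpha^{1/d})$, which has degree $\leq d^2$ over $F$.

\subsection{End of the proof}\label{end}
Let $L/F$ be finite and let $x\in X(L)$. Given an arc through $\rho_x$, replace
$s$ by $p^rs$ with $r$ large. We get a continuous representation
$G\to\GL_d(\OO_L[[s]])$ lifting $\rhob$, hence a map $R\to\OO_L[[s]]$. So the
arc defines a germ of curve $x(s)\in L\{s\}^{d^2+1}$ in $X$, with $x(0)=x$ and
$\rho_{x(k)}\simeq V_k$. The natural linear map
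$L^{d^2+1}=T_xX\to H^1(G,E)$ sends $\dot x$ to the tangent vector of the arc.
If $x$ is $\varphi$-generic then $H^1(G,E)$ has dimension $d^2+1$, by (C1) and
Corollary~\ref{coh}. Theorem B then shows that the vectors $\dot x$ of the good
arcs span $T_xX$.\ps

Let $U\subset X$ be a connected affinoid open which contains a split
crystalline point of $X(L)$, and let $\Sigma$ be the set of $\varphi$-generic
points of $U(L)$. Since $U(L)$ is open in $X(L)$, the first assertion of
Theorem B shows that $\Sigma$ is not empty.

Suppose that $f\in\OO(U)$ vanishes on $\Sigma$. Take $x\in\Sigma$ and a good
arc through $\rho_x$. The convergent series $f(x(s))$ has zeros accumulating at
$0$, so it is zero, and $df_x(\dot x)=0$. As these vectors span $T_xX$, we get
$df_x=0$. Thus the functions $\partial f/\partial T_i\in\OO(U)$ also vanish on
$\Sigma$. By induction, the Taylor series of $f$ at any point of $\Sigma$ is
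zero. As $U$ is smooth and connected, $f=0$.

So $\Sigma$ is Zariski-dense in $U$, which is the accumulation property. If
$L\supset L_0$, we may take for $U$ any sufficiently large closed ball in $X$,
and this gives the density in $X$.\hfill$\Box$

\subsection{A generalization}
Theorem B assumes no irreducibility, so it also recovers the following result,
known from \cite{Na} and \cite{Iy}. {\it In the generic fibre $X^\square$ of
the framed deformation ring of an arbitrary continuous
$\rhob:G\to\GL_d(\F_q)$, the Zariski closure of the crystalline points is a
union of irreducible components.}

Indeed, at a $\varphi$-generic point $x\in X^\square(L)$ we have $H^2(G,E)=0$.
So $X^\square_L$ is a ball near $x$, and its tangent space there is the space
$Z^1(G,E)$ of additive cocycles. Conjugating a good arc by $1+sf$, with
$f\in E$, changes $\dot c$ by an arbitrary coboundary. The argument of
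\S\ref{end} therefore applies in this ball, and the crystalline points are
dense in the component through $x$. The union of all such components, for
varying $L$ and $x$, is closed. It contains every crystalline point, by the
first assertion of Theorem B.

\begin{thebibliography}{CMQ}

\bibitem[Be]{Be} L.~Berger, {\it Construction de $(\varphi,\Gamma)$-modules :
repr\'esentations $p$-adiques et $B$-paires}, Algebra Number Theory 2 (2008).

\bibitem[BK]{BK} S.~Bloch and K.~Kato, {\it $L$-functions and Tamagawa numbers
of motives}, The Grothendieck Festschrift I, Progr. Math. 86, Birkh\"auser
(1990).

\bibitem[BIP]{BIP} G.~B\"ockle, A.~Iyengar and V.~Pa\v{s}k\=unas, {\it Zariski
density of crystalline points}, Proc. Natl. Acad. Sci. USA 120 (2023);
arXiv:2206.06944.

\bibitem[BHS]{BHS} C.~Breuil, E.~Hellmann and B.~Schraen, {\it A local model
for the trianguline variety and applications}, Publ. Math. IH\'ES 130 (2019).

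\bibitem[Ch11]{Ch11} G.~Chenevier, {\it On the infinite fern of Galois
representations of unitary type}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).

\bibitem[Ch13]{Ch13} G.~Chenevier, {\it Sur la densit\'e des repr\'esentations
cristallines de $\Gal(\Qpb/\Qp)$}, Math. Ann. 355 (2013). We refer to the
version of December 2010, arXiv:1012.2852.

\bibitem[Co]{Co} P.~Colmez, {\it Repr\'esentations triangulines de dimension
$2$}, Ast\'erisque 319 (2008).

\bibitem[CMQ]{CMQ} A.~Conti, M.~Moakher and J.~Quast, {\it The trianguline
variety for reductive groups}, arXiv:2607.02215 (2026).

\bibitem[FF]{FF} L.~Fargues and J.-M.~Fontaine, {\it Courbes et fibr\'es
vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem[Fo]{Fo} J.-M.~Fontaine, {\it Le corps des p\'eriodes $p$-adiques},
Ast\'erisque 223 (1994).

\bibitem[GM]{GM} F.~Gouv\^ea and B.~Mazur, {\it On the density of modular
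representations}, Computational perspectives on number theory, AMS/IP Stud.
Adv. Math. 7 (1998).

\bibitem[HMS]{HMS} E.~Hellmann, C.~M.~Margerin and B.~Schraen, {\it Density of
automorphic points in deformation rings of polarized global Galois
representations}, Duke Math. J. 171 (2022); arXiv:1811.09116.

\bibitem[Iy]{Iy} A.~Iyengar, {\it Deformation theory of the trivial mod $p$
Galois representation for $\GL_n$}, Int. Math. Res. Not. (2020).

\bibitem[Ka]{Ka} K.~Kato, {\it Lectures on the approach to Iwasawa theory for
Hasse--Weil $L$-functions via $B_\dR$}, Lecture Notes in Math. 1553, Springer
(1993).

\bibitem[KL]{KL} K.~Kedlaya and R.~Liu, {\it On families of
$(\varphi,\Gamma)$-modules}, Algebra Number Theory 4 (2010).

\bibitem[Ki08]{Ki08} M.~Kisin, {\it Potentially semi-stable deformation rings},
J. Amer. Math. Soc. 21 (2008).

\bibitem[Ki10]{Ki10} M.~Kisin, {\it Deformations of $G_{\Qp}$ and $\GL_2(\Qp)$
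representations}, Ast\'erisque 330 (2010).

\bibitem[Ma]{Ma} B.~Mazur, {\it Deforming Galois representations}, Galois
groups over $\mathbb{Q}$, MSRI Publ. 16, Springer (1989).

\bibitem[Na]{Na} K.~Nakamura, {\it Zariski density of crystalline
representations for any $p$-adic field}, J. Math. Sci. Univ. Tokyo 21 (2014);
arXiv:1104.1760.

\bibitem[PR]{PR} B.~Perrin-Riou, {\it Th\'eorie d'Iwasawa des repr\'esentations
$p$-adiques sur un corps local}, Invent. Math. 115 (1994).

\end{thebibliography}

\end{document}
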